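\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Sf}{{\sf S}}
\newcommand{\hh}{{\sf h}}
\newcommand{\dd}{{\sf d}}
\newcommand{\HH}{{\sf H}}
\newcommand{\Ex}{{\sf E}}
\newcommand{\uu}{{\sf u}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Ik}{{\mathcal I}}
\newcommand{\Qk}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\gam}{\gamma}
\newcommand{\gerg}{\gamma_{\rm erg}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
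\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The optimal exponent for parabolic product flows]{On the optimal exponent for ergodic averages of parabolic product flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate averaged correlations for the direct product of a typical suspension flow over a primitive substitution and an arbitrary flow. Assuming only that the substitution matrix has two eigenvalues outside the unit circle, we obtain a power rate whose exponent is given by a variational principle for the spectral cocycle. We also prove converse estimates. For irreducible substitutions on two letters they give the exact H\"older exponent of the spectral measures away from zero and, if $|\theta_2|\le\theta_1^{1/\sqrt2}$, the optimal exponent in a theorem of Bufetov and Solomyak. For irreducible hyperbolic matrices of any size, the H\"older exponent away from zero is determined unless the pressure has a phase transition at one specified point.
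\end{abstract}

\maketitle

\section{Introduction}

A flow is weakly mixing when its product with every ergodic flow is ergodic. One can therefore measure weak mixing by the speed at which the correlations of such products average out. For many parabolic flows this speed is known to be polynomial. This paper is concerned with the value of the exponent, for flows built from substitutions.

We recall the setting; see \cite{Queff} for background. A substitution $\zeta$ sends each letter of $\{1,\dots,m\}$ to a non-empty word and acts on words by concatenation. Let $\ell(w)\in\Z^m$ be the vector counting the letters of a word $w$. The substitution matrix $\Sf$ has columns $\ell(\zeta(b))$. We always assume that $\zeta$ is \emph{primitive}, meaning that a power of $\Sf$ is positive, and we list the eigenvalues of $\Sf$ with multiplicity as
$$\theta=\theta_1>|\theta_2|\ge\dots\ge|\theta_m|.$$
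The subshift $X_\zeta$ generated by the words $\zeta^n(b)$ is minimal and uniquely ergodic. Given $s$ in the simplex $\Delta^{m-1}$ of positive probability vectors, let $h_t$ be the suspension flow over $X_\zeta$ with roof $x\mapsto s_{x_0}$, and let $\wt\mu$ be its invariant probability measure. A function is \emph{Lip-cylindrical} if $f(x,t)=\psi_{x_0}(t)$, with each $\psi_a$ Lipschitz on $[0,s_a]$. We put $\|f\|_L=\max_a(\|\psi_a\|_\infty+{\rm Lip}\,\psi_a)$. With $e(t)=e^{2\pi it}$, the spectral measure $\sigma_f$ is defined by $\langle f\circ h_t,f\rangle=\int e(\om t)\,d\sigma_f(\om)$.

For a probability-preserving flow $H_t$ on a standard space $Y$ and $g\in L^2(Y)$, let
$$\Ik_R(f,g)=\int_0^R\langle(f\otimes g)\circ(h_t\times H_t),f\otimes g\rangle\,dt .$$
We ask for which $\alpha$ one has
\begin{equation}\label{prod}
|\Ik_R(f,g)|\le C\|f\|_L^2\|g\|_2^2\,R^{1-\alpha},\qquad R\ge1 .
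\end{equation}

Bufetov and Solomyak \cite{BS18}, building on \cite{BS14}, proved such an estimate with some $\alpha>0$ for almost every $s$ and all $f$ of mean zero. They assumed that $|\theta_2|>1$ and that the characteristic polynomial of $\Sf$ is irreducible. Their $\alpha$ is half of a H\"older exponent for $\sigma_f$ supplied by the Erd\H os--Kahane method. Power estimates have since been obtained for translation flows and for random sequences of substitutions with invertible matrices \cite{Forni,BS21}, and for interval exchanges \cite{AFS}. In the irreducible case the condition $|\theta_2|>1$ is necessary: Pisot substitution flows are not weakly mixing \cite{CS}, and Salem substitution flows have no power rate \cite{BMS,MS}. As far as we know, the best exponent has not been identified in any of these settings.

Our exponents are defined through the \emph{spectral cocycle} of \cite{BS20}; see also \cite{BGM}. Let $A=\Sf^t$ act on $\T^m=\R^m/\Z^m$. If $\zeta(b)=w_1w_2\ldots$, put
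\begin{equation}\label{cocycle}
M(\xi)_{ba}=\sum_{j:\,w_j=a}e\bigl(-\langle\ell(w_1\ldots w_{j-1}),\xi\rangle\bigr),\qquad M_n(\xi)=M(A^{n-1}\xi)\cdots M(\xi).
\end{equation}
\emph{All logarithms, including those in entropies, are to the base $\theta$.} For an $A$-invariant probability measure $\nu$ on $\T^m$, let $\hh(\nu)$ be its entropy, and let
$$\chi(\nu)=\lim_{n\to\infty}\frac1n\int\log\|M_n\|\,d\nu\in[-\infty,1],\qquad \dd(\nu)=2-2\chi(\nu).$$
Suppose that exactly $\kappa\ge2$ eigenvalues lie outside the unit circle, and put
$$\beta=\log|\theta_2|,\qquad B=\log|\theta_2\cdots\theta_\kappa| .$$
The two main exponents are
\begin{equation}\label{gammas}
\gam_*=\min\{\dd(\nu):\ \hh(\nu)\ge B\},\qquad \gerg=\inf\{\dd(\nu):\ \nu\text{ ergodic},\ \hh(\nu)>B\}.
\end{equation}
For $q>0$ define the pressure $P(q)$ and the number $\gam_q$ by
$$P(q)=\max_\nu\bigl(\hh(\nu)-q\,\dd(\nu)\bigr),\qquad \gam_q=\frac{B-P(q)}q .$$
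We will see that $\gam_*=\max_q\gam_q$. Let $q_*$ be the smallest point where this maximum is attained. Finally, frequencies near zero lead to the exponent
$$\alpha_0=\sup_{q:\ \gam_q>0}\ \gam_q\cdot\min\Bigl\{1,\ \frac{2q(1-\beta)}{\kappa-1-P(q)}\Bigr\}.$$

\begin{theorem}\label{th-prod}
Let $\zeta$ be any primitive substitution with $|\theta_2|>1$. Then $0<\alpha_0\le\gam_*\le B/(1+B)$. For Lebesgue-almost every $s\in\Delta^{m-1}$ and every $\alpha\in(0,\alpha_0)$, the estimate \eqref{prod} holds with $C=C(\zeta,s,\alpha)$ for all Lip-cylindrical $f$ of mean zero, all flows $H_t$ and all $g\in L^2(Y)$. It holds for every $\alpha\in(0,\gam_*)$ under any one of the following conditions:
\begin{enumerate}
\item[(a)] $\kappa=2$ and $\beta\le1/\sqrt2$;
\item[(b)] $\int_0^{s_a}t^j\psi_a(t)\,dt=0$ for all letters $a$ and all integers $0\le j<(\kappa-1)/2$;
\item[(c)] $\sigma_g$ vanishes on an interval $(-\delta,\delta)$; here $C$ also depends on $\delta$.
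\end{enumerate}
\end{theorem}

The main result of the paper is the following converse.

\begin{theorem}\label{th-sharp}
Suppose in addition that the characteristic polynomial of $\Sf$ is irreducible and has no root on the unit circle.

{\bf (i)} For almost every $s\in\Delta^{m-1}$ there are a Lip-cylindrical $f$ satisfying {\rm(b)}, an ergodic rotation flow $H_t$ on the circle and a character $g$ satisfying {\rm(c)}, such that \eqref{prod} fails for every $\alpha>\gerg$ and every $C$. If $m=2$, then such $H_t$ and $g$ exist for every non-constant Lip-cylindrical $f$.

{\bf (ii)} We have $\gerg=\gam_*$ if $m=2$. The same is true for any $m$ if the convex function $P$ is differentiable at $q_*$.
\end{theorem}

Thus, on two letters, with $\theta$ irrational and $1<|\theta_2|\le\theta^{1/\sqrt2}$, the critical exponent in the theorem of \cite{BS18} is \textbf{exactly} $\gam_*$, for almost every roof and for \textbf{every} non-zero $f$ of mean zero. For example, for $1\mapsto1222$, $2\mapsto1$, formula \eqref{chiQ} below shows that this exponent is
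$$2-2\sup\Bigl\{\int\log|1+2\cos2\pi\xi_2|\,d\nu(\xi):\ \nu\text{ ergodic},\ \hh(\nu)>\beta\Bigr\}\in(0,0.241).$$

Theorems \ref{th-prod} and \ref{th-sharp}(i) come from two results on spectral measures. We write $\ldim(\sigma,\om)=\liminf_{r\to0}\log\sigma([\om-r,\om+r])/\log r$.

\begin{theorem}\label{th-upper}
Let $\zeta$ be as in Theorem \ref{th-prod}. For almost every $s$, all $\gam\in(0,\gam_*)$ and all $\delta>0$, there is $C$ such that every Lip-cylindrical $f$ satisfies
\begin{equation}\label{holder}
\sigma_f([\om-r,\om+r])\le C\|f\|_L^2\,r^\gam,\qquad r>0,
\end{equation}
for $|\om|\ge\delta$. For $f$ of mean zero, \eqref{holder} holds uniformly in $\om\in\R$ if $\gam<\alpha_0$. It also does so for all $\gam<\gam_*$ under condition {\rm(a)} or {\rm(b)}.
\end{theorem}

\begin{theorem}\label{th-lower}
Let $\zeta$ be as in Theorem \ref{th-sharp}. For almost every $s$ the following holds. If $f_1,\dots,f_m$ are non-zero Lip-cylindrical functions and $f_a$ is supported on $\{x_0=a\}$, then
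$$\min_a\ldim(\sigma_{f_a},\om)\le\gerg\qquad\text{for a residual set of }\om\in\R .$$
If $m=2$, then every non-constant Lip-cylindrical $f$ has $\ldim(\sigma_f,\om)\le\gerg$ on a residual set.
\end{theorem}

So whenever $\gerg=\gam_*$, this number is the critical H\"older exponent of the spectrum on every compact interval not containing zero. For the Thue--Morse measure, the scaling exponents were related to a pressure function in \cite{BGKS}. There the frequency axis is invariant under renormalization. Here it is a typical line in $\T^m$, and the difficulty is to find out which invariant sets such a line meets.

Two questions remain open. First, for $m\ge3$ we do not know whether $\gerg=\gam_*$ always. Second, outside the cases (a)--(c) we may have $\alpha_0<\gam_*$, and then the optimal exponent in \eqref{prod} is not determined. The reason for this loss is that, after renormalization, small frequencies see a roof close to the self-similar one, for which no power estimate is known.

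\section{Proof of Theorems \ref{th-prod} and \ref{th-sharp}(i) assuming Theorems \ref{th-upper} and \ref{th-lower}}

The inequalities $0<\alpha_0\le\gam_*\le B/(1+B)$ and $\gerg\le1$ are proved in Lemma \ref{lem-pressure}. By the definition of spectral measures,
$$|\Ik_R(f,g)|\le\iint\min\{R,|\om+\om'|^{-1}\}\,d\sigma_f(\om)\,d\sigma_g(\om').$$
If \eqref{holder} holds at the point $-\om'$ with $\gam=\alpha<1$, then the inner integral is
$$\int_0^R\sigma_f\{\om:\ |\om+\om'|<1/t\}\,dt\le\frac{C\|f\|_L^2}{1-\alpha}\,R^{1-\alpha}.$$
This proves Theorem \ref{th-prod}.

For the converse, consider the twisted ergodic integral $S_R^{(y)}(f,\om)=\int_0^Re(-\om t)f(h_ty)\,dt$. The spectral theorem gives
\begin{equation}\label{fejer}
\frac{4R^2}{\pi^2}\,\sigma_f\Bigl(\Bigl[\om-\frac1{2R},\om+\frac1{2R}\Bigr]\Bigr)\le\|S_R(f,\om)\|_2^2\le\int\min\{R^2,|\om'-\om|^{-2}\}\,d\sigma_f(\om').
\end{equation}
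Apply Theorem \ref{th-lower} to functions $f_a$ satisfying (b), or to the given $f$ if $m=2$. We obtain $f$ and $\om\ne0$ with $\ldim(\sigma_f,\om)\le\gerg$. Take $H_t(y)=y-\om t$ on $\T$ and $g(y)=e(y)$. Then
$$\|S_R(f,\om)\|_2^2=2\,{\rm Re}\int_0^R\Ik_t(f,g)\,dt .$$
If \eqref{prod} held with some $\alpha\in(\gerg,2)$, then \eqref{fejer} would give $\ldim(\sigma_f,\om)\ge\alpha$, a contradiction. \qed

\medskip

We now describe the plan of the remaining proofs. Take the $A$-invariant splitting
$$\R^m=E^+\oplus E^-,\qquad E^+=\R\vec e_1\oplus V .$$
Here $\vec e_1$ is a positive Perron--Frobenius eigenvector, $V$ corresponds to $\theta_2,\dots,\theta_\kappa$, and $E^-$ corresponds to the remaining eigenvalues. Write $x=x^++x^-$ and $x^+=x^\circ\vec e_1+x^V$. The direction of a ray is recorded by the radial projection
$$\Pi(x)=x^V/x^\circ\in V .$$
We will use the identity
\begin{equation}\label{radial}
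\frac x{x^\circ}-\frac z{z^\circ}=\frac1{z^\circ}\Bigl((x-z)-(x-z)^\circ\frac x{x^\circ}\Bigr).
\end{equation}

The behavior of $\sigma_f$ at $\om$ is governed by $M_n(\om s)$. Since $|\det A|_V|=\theta^B$, a covering argument shows that a typical ray avoids the sets of entropy less than $B$. This gives Theorem \ref{th-upper}. For Theorem \ref{th-lower} we have to show that a typical ray does meet a horseshoe of entropy greater than $B$.

To state this, let $T=A^n$ and let $\Dk\subset\Z^m$ be finite. For a word $w=d_1\ldots d_r\in\Dk^r$ put $k_w=\sum_jT^{r-j}d_j$. We call $\Dk$ a \emph{free digit set for $T$} if $w\mapsto k_w$ is injective on each $\Dk^r$. Its \emph{attractor} is
$$K=\Bigl\{\sum_{j\ge1}T^{-j}d_j^+:\ d_j\in\Dk\Bigr\}\subset E^+ .$$
Recall that a Delone set is one that is uniformly discrete and relatively dense.

\begin{prop}\label{prop-rays}
Let $\zeta$ be as in Theorem \ref{th-sharp}. Let $\Dk$ be a free digit set for $T=A^n$ with $\#\Dk>\theta^{nB}$, and let $K$ be its attractor. Let $\Lambda\subset E^+$ be a Delone set, $I\subset(0,\infty)$ an open interval and $L_0\ge1$. Then for almost every $y\in V$ there are uncountably many $x\in\bigcup_{L\ge L_0}T^{-L}(\Lambda+K)$ with $x^\circ\in I$ and $\Pi(x)=y$.
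\end{prop}

The center of projection is fixed here, so Marstrand-type theorems do not apply. The proposition is proved in Section \ref{sec-rays}, and Theorem \ref{th-sharp}(ii) in Section \ref{sec-equal}.

\section{Twisted integrals and the spectral cocycle}

The material of this section is essentially contained in \cite{BS14,BS20}. By induction, $M_n$ is the matrix $M$ of \eqref{cocycle} formed for the substitution $\zeta^n$. We give $\C^m$ the norm $|v|=\max_a|v_a|/(\vec e_1)_a$. Since $|M(\xi)_{ba}|\le M(0)_{ba}=A_{ba}$, we then have $\|M(\xi)\|\le\theta$.

For a Lip-cylindrical $f$, let $\wh\psi(\om)$ be the vector with entries $\int_0^{s_a}e(-\om t)\psi_a(t)\,dt$. Integration by parts gives
\begin{equation}\label{psihat}
|\wh\psi(\om)|\le C\|f\|_L\min\{1,|\om|^{-1}\}.
\end{equation}
The twisted integral of $f$ over an orbit segment coded by $\zeta^n(b)$ is the $b$-th entry of $M_n(\om s)\wh\psi(\om)$. Put
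$$F_n(\om)=|M_n(\om s)\wh\psi(\om)| .$$

\begin{lemma}\label{lem-twist}
{\bf (i)} For all $y$ and $R\le\theta^n$,
\begin{equation}\label{presuf}
|S_R^{(y)}(f,\om)|\le C\Bigl(\|f\|_\infty+\sum_{j\le n}F_j(\om)\Bigr),\qquad C=C(\zeta,s).
\end{equation}
Consequently, if $0<\gam<2$ and $F_n(\om)\le C_1\|f\|_L\theta^{n(1-\gam/2)}$ for all $n$, then \eqref{holder} holds at $\om$ with a constant depending only on $C_1,\gam,\zeta,s$.

{\bf (ii)} If $\limsup_n\frac1n\log F_n(\om)\ge\chi>0$, then $\ldim(\sigma_f,\om)\le2-2\chi$.
\end{lemma}

\begin{proof}
(i) By the prefix--suffix decomposition, an orbit segment consists of two incomplete tiles and of segments coded by words $\zeta^j(b)$, with boundedly many for each $j$. Only $j\le n+O(1)$ can occur, and $F_{j+1}\le\theta F_j$. This gives \eqref{presuf}. The second claim follows from \eqref{fejer}.

(ii) Fix $0<\chi'<\chi$. The sequence $F_n\theta^{-n\chi'}$ is unbounded, so there are infinitely many $n$ with $F_n\ge\theta^{n\chi'}$ and $F_j\le\theta^{-(n-j)\chi'}F_n$ for all $j\le n$. For such $n$, choose $b$ so that the twisted integral over $\zeta^n(b)$ has modulus at least $cF_n$. Let $R\asymp\theta^n$ be the length of that segment.

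By \eqref{presuf}, if $k$ is a large constant and $n$ is large, every twisted integral of length at most $\theta^{n-k}$ has modulus at most $cF_n/4$. Hence $|S_R^{(y)}(f,\om)|\ge cF_n/2$ whenever $y$ lies within time $\theta^{n-k}$ after the start of an occurrence of $\zeta^n(b)$. By primitivity these occurrences have gaps $O(\theta^n)$, so such points $y$ have measure at least $c'\theta^{-k}$. Therefore $\|S_R(f,\om)\|_2\ge c''R^{\chi'}$ along a sequence $R\to\infty$.

On the other hand, if $0<\gam<\min\{2,\ldim(\sigma_f,\om)\}$, then \eqref{fejer} gives $\|S_R(f,\om)\|_2^2=O(R^{2-\gam})$. Thus $\gam\le2-2\chi'$.
\end{proof}

\section{Proof of Theorem \ref{th-upper}}

In this section $\Sf$ may be reducible or singular.

\subsection{The pressure function}
Fix a small $\rho_0>0$ and let $\Bk_n=\{y\in\R^m:\ |A^jy|<\rho_0,\ 0\le j\le n\}$. The $(n,\rho_0)$-Bowen ball around $\xi\in\T^m$ is the image of $\xi+\Bk_n$. For $y\in\Bk_n$ we have
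\begin{equation}\label{bowen}
y^\circ=O(\theta^{-n}),\qquad A^ny^V=O(1),\qquad y^-=O(1).
\end{equation}
In particular, $\Bk_n$ has volume $O(\theta^{-n(1+B)})$.

We use the subadditive variational principle \cite{CFH}. For our cocycle it states that
\begin{equation}\label{varpr}
P(q)=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{\xi\in E}\bigl(\theta^{-n}\|M_n(\xi)\|\bigr)^{2q},
\end{equation}
where $E$ runs over the $(n,\rho)$-separated subsets of $\T^m$. The expression under the first limit is non-decreasing as $\rho$ decreases.

The functions $\hh$ and $\chi$ are affine and respect ergodic decompositions. Both are upper semicontinuous: $\hh$ because the map is $C^\infty$ \cite{New}, and $\chi$ because it equals $\inf_n\frac1n\int\log\|M_n\|\,d\nu$. So the extrema defining $\gam_*$ and $P(q)$ are attained, the latter at an ergodic measure $\nu_q$. Also $\hh(\nu)\le1+B$, which is the topological entropy of $A$.

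\begin{lemma}\label{lem-pressure}
We have $\gam_q\le0$ for $q\le1$, and $q\gam_q\le\min\{B,q-1\}$ for $q\ge1$. The measure $\nu_1$ satisfies $\hh(\nu_1)>B$ and $\dd(\nu_1)\le1$. Moreover,
$$0<\alpha_0\le\gam_*=\max_q\gam_q\le\frac B{1+B},\qquad\gam_*\le\gerg\le1 .$$
\end{lemma}

\begin{proof}
We first show that $\dd(\nu)=0$ implies $\hh(\nu)=0$. If $\dd(\nu)=0$, then for $\nu$-almost every $\xi$ we have $\|M_n(\xi)\|=\theta^n$ for all $n$. This forces all terms of the sum $M_n(\xi)_{b1}$ to be equal, for some $b=b(n,\xi)$. Call $v$ a return word if it starts with $1$ and $v1$ occurs in $X_\zeta$. For large $n$ the word $v1$ occurs in every $\zeta^n(b)$. So $\nu$ is supported on the closed group
$$G=\{\xi\in\T^m:\ \langle\ell(v),\xi\rangle\in\Z\text{ for all return words }v\}.$$
A vector $y$ tangent to $G$ is orthogonal to all these $\ell(v)$. Up to a bounded prefix and suffix, $\zeta^n(b)$ is a concatenation of return words. Hence $(A^ny)_b=\langle\ell(\zeta^n(b)),y\rangle$ is bounded in $n$. Thus the maps $A^n$ are equicontinuous on $G$, and $\hh(\nu)=0$. In particular, $\gam_*>0$.

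Distinct prefixes of a word have distinct vectors $\ell$, so Parseval's identity gives $\int\|M_n\|^2d\xi\ge c\theta^n$. Build a separated set $E$ by repeatedly choosing a point that maximizes $\|M_n\|$ outside the Bowen balls of the previous points. Then $\int\|M_n\|^2d\xi\le{\rm vol}(\Bk_n)\sum_E\|M_n\|^2$, and \eqref{varpr} yields
$$P(1)=\hh(\nu_1)-\dd(\nu_1)\ge B .$$
It follows that $0<\dd(\nu_1)\le1$ and $\hh(\nu_1)>B$, so $\gam_*\le\gerg\le1$. Testing $P(q)$ on $\nu_1$ gives $P(q)\ge B$ for $q\le1$ and $P(q)\ge B-(q-1)$ for $q\ge1$. Testing on the point mass $\delta_0$ gives $P(q)\ge0$. These are the stated bounds for $\gam_q$, and they imply $\gam_q\le B/(1+B)$.

Testing on a measure that attains $\gam_*$ gives $\gam_q\le\gam_*$. Conversely, the function $x\mapsto\inf\{\dd(\nu):\hh(\nu)\ge x\}$ is convex. It vanishes at $0$, equals $\gam_*>0$ at $B$, and is finite near $B$. So it has a supporting line at $B$ with some slope $1/q\in(0,\infty)$. This means that $\dd(\nu)\ge\gam_*+(\hh(\nu)-B)/q$ for all $\nu$, that is, $\gam_q\ge\gam_*$. Finally, $\kappa-1-P(q)>\kappa-1-B>0$ whenever $\gam_q>0$, so $0<\alpha_0\le\gam_*$.
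\end{proof}

\subsection{A covering argument}
Put $D=\kappa-1-B$, so that $q\gam_q+D=\kappa-1-P(q)$.

\begin{prop}\label{prop-cover}
Let $q\ge1$ and $\eps>0$. For almost every $s$ there is $C$ such that, for all $k,l\ge0$,
\begin{align}
\theta^{-2l}\|M_l(\om s)\|^2&\le C\theta^{-l\gam_q+k/q+\eps(k+l)}&&\text{if }\ \theta^k\le|\om|\le\theta^{k+1},\label{high}\\
\theta^{-2l}\|M_l(A^k\om s)\|^2&\le C\theta^{-l\gam_q+kD/q+\eps(k+l)}&&\text{if }\ \theta^{-k-1}\le|\om|\le\theta^{-k}.\label{low}
\end{align}
\end{prop}

\begin{proof}
By complex conjugation we may take $\om>0$. On the simplex $s^\circ\asymp1$, and we use $s/s^\circ\in\vec e_1+V+E^-$ as a coordinate. By \eqref{varpr}, applied to a maximal separated subset, the set $\{\theta^{-2l}\|M_l\|^2\ge t\}$ is covered by at most $Ct^{-q}\theta^{l(P(q)+\eps/2)}$ Bowen balls. Fix one of them.

In the case \eqref{high}, the point $\om s$ can lie in only $O(\theta^{km})$ lifts of this ball to $\R^m$. Compare two such points in one lift by means of \eqref{radial} and \eqref{bowen}. The $V$-component of $s/s^\circ$ is determined up to $\theta^{-k}A^{-l}O(1)$, and the $E^-$-component up to $O(\theta^{-k})$. So each lift accounts for a set of $s$ of measure $O(\theta^{-k(m-1)-lB})$, and the ball for measure $O(\theta^{k-lB})$.

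In the case \eqref{low}, the point $x=A^k\om s$ is bounded and $x^\circ\asymp1$. So only $O(1)$ lifts matter, and each determines $\Pi(x)=\theta^{-k}A^k\Pi(s)$ up to $A^{-l}O(1)$. The map $\theta^{-k}A^k$ multiplies volume in $V$ by $\theta^{-kD}$. Hence the ball accounts for measure $O(\theta^{kD-lB})$.

Now let $t$ be the right-hand side of \eqref{high} or \eqref{low} with $C=1$. In both cases the set of $s$ for which the inequality fails at $(k,l)$ has measure $O(\theta^{-\eps(k+l)/2})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Conclusion of the proof}
Fix $s$ for which Proposition \ref{prop-cover} holds for all rational $q$ and $\eps$. The function $P$ is convex and finite, so $\gam_q$ is continuous and rational $q$ suffice. Let $q>1$ with $\gam_q>0$, and let $\eps$ be small.

For $|\om|\ge1$, the bounds \eqref{high} and \eqref{psihat} give $\theta^{-2n}F_n^2\le C\|f\|_L^2\theta^{-n(\gam_q-\eps)}$. For $\delta\le|\om|\le1$ the same follows from \eqref{low}, since $k$ is then bounded. By Lemma \ref{lem-twist}(i), this proves the first claim of the theorem.

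Next let $\theta^{-k-1}\le|\om|\le\theta^{-k}$, with $k=\infty$ if $\om=0$. We claim that
\begin{equation}\label{start}
F_j(\om)\le C\|f\|_L\,\theta^{j(1-\rho+\eps)},\qquad j\le k,
\end{equation}
with $\rho=1-\beta$ if $f$ has mean zero, and with $\rho=\lceil(\kappa-1)/2\rceil$ under (b). Under (b) this is immediate from $|\wh\psi(\om)|\le C\|f\|_L|\om|^\rho$. If $f$ has mean zero, then $\wh\psi(0)$ is annihilated by the vector of letter frequencies, which is the left Perron--Frobenius eigenvector of $A$. So \eqref{start} holds at $\om=0$, and \eqref{presuf} gives $|S_R^{(y)}(f,0)|\le C\|f\|_L(1+R)^{\beta+\eps}$. Integration by parts extends this bound to $S_R^{(y)}(f,\om)$ when $|\om|R=O(1)$, which proves \eqref{start}.

For $n=k+l$ we have $F_n\le\|M_l(A^k\om s)\|F_k$. Using \eqref{start}, \eqref{low} and $\|M_l\|\le\theta^l$, we get for every $t\in[0,1]$
$$\theta^{-2n}F_n^2\le C\|f\|_L^2\,\theta^{3\eps n}\,\theta^{-2\rho k+t(kD/q-l\gam_q)} .$$
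Take $t=\min\{1,2\rho q/(q\gam_q+D)\}$. The right-hand side is then at most $C\|f\|_L^2\theta^{-n(t\gam_q-3\eps)}$. For $n\le k$ the same bound follows from \eqref{start}, because $t\gam_q\le2\rho$. So \eqref{holder} holds on the whole line for all $\gam<t\gam_q$. With $\rho=1-\beta$ this covers all $\gam<\alpha_0$.

It remains to check that $t=1$ under (a) and under (b). Under (b) we have $q\gam_q+D\le\kappa-1\le2\rho q$. Under (a), Lemma \ref{lem-pressure} gives
$$q\gam_q+D\le\min\{1,q-\beta\}\le\frac q{1+\beta}\le2q(1-\beta),$$
where the last inequality is equivalent to $\beta^2\le1/2$. \qed

\section{Proof of Theorem \ref{th-lower} assuming Proposition \ref{prop-rays}}

\subsection{Preliminary remarks}
From now on $\zeta$ is as in Theorem \ref{th-sharp}. Irreducibility gives $\det A\ne0$ and three further facts.
\begin{enumerate}
\item[(F1)] For each $n\ge1$ the numbers $\theta_1^n,\dots,\theta_m^n$ are distinct. Otherwise a Galois automorphism would give $\theta_j^n=\theta^n$ for some $j\ne1$.
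\item[(F2)] In an eigenbasis of $A$, each coordinate of a non-zero $k\in\Z^m$ has modulus at least $c|k|^{1-m}$. Indeed, for a suitable normalization of the basis these coordinates are conjugate non-zero algebraic integers.
\item[(F3)] For each ball $O\subset E^-$, the set $\{k^+:\ k\in\Z^m,\ k^-\in O\}$ is a Delone set in $E^+$. It is uniformly discrete by (F2). It is relatively dense because no non-zero integer vector is orthogonal to $\vec e_1$, so that $E^+$ acts minimally on $\T^m$.
\end{enumerate}

\subsection{A horseshoe for the cocycle}
The next lemma is a version of Katok's horseshoe theorem \cite{Katok}, combined with a cone argument as in \cite{Kal}; compare \cite{ZC}. We include the proof because our matrices may be singular. It applies equally to any Lipschitz matrix function on $\T^m$ in place of $M$, with $\chi(\nu)$ its top Lyapunov exponent.

\begin{lemma}\label{lem-horse}
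Let $\nu$ be ergodic, with $\hh(\nu)>0$ and $\chi=\chi(\nu)>-\infty$, and let $\eps>0$. There are $n\ge1$, a free digit set $\Dk$ for $T=A^n$ with $\#\Dk\ge\theta^{n(\hh(\nu)-\eps)}$, and closed balls $U^\pm\subset E^\pm$, such that $U=U^++U^-$ embeds in $\T^m$ and

{\bf (i)} $T^{-1}(U^++d^+)\subset U^+$ and $TU^--d^-\subset U^-$ for all $d\in\Dk$;

{\bf (ii)} if $\xi_0,\dots,\xi_r\in U$ and $T\xi_{j-1}-\xi_j\in\Dk$ for all $j$, then $\|M_{rn}(\xi_0)\|\ge c\,\theta^{rn(\chi-\eps)}$, where $c>0$ is a constant.
\end{lemma}

\begin{proof}
Give $\R^m$ a norm $\max\{|x^+|,|x^-|\}$ in which $A^{-1}|_{E^+}$ and $A|_{E^-}$ have norm at most $\theta^{-a}$, with $a>0$. Let $(\hat A,\hat\nu)$ be the natural extension of $(A,\nu)$, with projection $x\mapsto\xi(x)$.

We use the semi-invertible Oseledets theorem \cite{FLQ} with its tempered estimates \cite{DF}, in the usual form of Lyapunov norms. For every small $\delta>0$ there are a measurable splitting $\C^m=F'_x\oplus F''_x$, measurable norms $\|v\|_x=\max\{\|v'\|_x,\|v''\|_x\}$ and a measurable function $G$ such that, almost everywhere,
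$$G(x)^{-1}|v|\le\|v\|_x\le G(x)|v|,\qquad G(\hat A^{\pm1}x)\le\theta^\delta G(x).$$
Here $F'_x\ne0$ is the top Oseledets space. The matrix $M(\xi(x))$ respects the splitting. It multiplies norms by at least $\theta^{\chi-\delta}$ on $F'_x$ and by at most $\theta^{\chi-4\delta}$ on $F''_x$. We take $\delta<\min\{a,\eps\}/3$. Define the wide cone at $x$ by $\|v''\|_x\le\|v'\|_x$, and the narrow cone by $\|v''\|_x\le\theta^{-\delta}\|v'\|_x$.

There is a set $\Omega$ of positive measure with the following three properties.
\begin{itemize}
\item The function $G$ is bounded on $\Omega$.
\item For any two points of $\Omega$, the narrow cone at one lies in the wide cone at the other, and the norms differ by a factor at most $\theta^\delta$.
\item For some $\rho>0$ and $n_0$, the $(n,\rho)$-Bowen ball around $\xi(x)$ has $\nu$-measure at most $\theta^{-n(\hh(\nu)-\delta)}$ for all $x\in\Omega$ and $n\ge n_0$.
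\end{itemize}
The second property comes from separability, and the third from the Brin--Katok formula \cite{BK}. Now take $\eta$ much smaller than $\rho$. Shrink $\Omega$ so that each $\xi(x)$, $x\in\Omega$, has a lift $\xi_x$ within $\eta$ of one point $\xi_*\in\R^m$. Let $U$ be the closed ball of radius $2\eta$ around $\xi_*$.

By ergodicity there are arbitrarily large $n$ for which $\Omega_n=\Omega\cap\hat A^{-n}\Omega$ has measure at least $\hat\nu(\Omega)^2/2$. For $x\in\Omega_n$ there is $d(x)\in\Z^m$ with $|T\xi_x-d(x)-\xi_*|\le\eta$. Let $\Dk=d(\Omega_n)$. If $\theta^{-an}\le1/3$, then (i) holds.

Suppose that $\xi\in U$ and $T\xi-d(x)\in U$. By hyperbolicity,
\begin{equation}\label{shadow}
|A^j(\xi-\xi_x)|\le3\eta\,\theta^{-a\min\{j,n-j\}},\qquad0\le j\le n .
\end{equation}
In particular, the points of $\Omega_n$ with a given digit project into one Bowen ball. This gives the bound for $\#\Dk$ when $n$ is large.

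Along the same orbit segment, $G(\hat A^jx)\le C\theta^{\delta\min\{j,n-j\}}$. So by \eqref{shadow}, the matrix $M(A^j\xi)$ differs from $M(A^j\xi_x)$ by $O(\eta)$ in the Lyapunov norms, uniformly in $j$ and $n$. For small $\eta$ it therefore maps the wide cone into the narrow cone, and multiplies norms in the wide cone by at least $\theta^{\chi-2\delta}$. The second property of $\Omega$ lets us pass from one segment to the next, and (ii) follows.

Finally, suppose that $k_w=k_{w'}$ for two words of length $r$. Choose $\xi_0$ with $\xi_0^+\in T^{-r}(U^++k_w^+)$ and $\xi_0^-\in U^-$. By (i), each of the words defines a sequence $\xi_j=T\xi_{j-1}-d_j$ in $U$. The two sequences are congruent modulo $\Z^m$, hence equal, and so $w=w'$.
\end{proof}

\subsection{Proof of Theorem \ref{th-lower}}
Let $\nu$ be ergodic with $\hh(\nu)>B$ and $\chi(\nu)>0$. Apply Lemma \ref{lem-horse} with $\eps<\hh(\nu)-B$. Let $\Lambda$ consist of the points $k^+$, $k\in\Z^m$, for which $-k^-$ lies in the ball concentric with $U^-$ of half its radius. By (F3), Proposition \ref{prop-rays} applies. We use it with $y=\Pi(s)$, all rational intervals and all $L_0$. For almost every $s$, every $L_0$ and every bounded interval of positive frequencies, we find uncountably many $\om$ in that interval such that
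$$T^L\om s^+\in k^++K\qquad\text{for some }L\ge L_0,\ k^+\in\Lambda .$$
Each function $\om\mapsto\det M_{Ln}(\om s)$ is entire and does not vanish at $0$. So we may choose $\om$ for which all the matrices $M_{Ln}(\om s)$ are invertible.

If $L_0$ is large, then $T^L\om s^-$ is small, and $\xi_0=T^L\om s-k$ belongs to $K+U^-$. By Lemma \ref{lem-horse}(i), it starts an infinite sequence of the kind considered in part (ii). Since $M_{(r+L)n}(\om s)=M_{rn}(\xi_0)M_{Ln}(\om s)$, we obtain
$$\overline\chi(\om):=\limsup_{j\to\infty}\tfrac1j\log\|M_j(\om s)\|\ge\chi(\nu)-\eps .$$
The function $\overline\chi$ is even, so the $G_\delta$ set $\{\overline\chi\ge\chi(\nu)-\eps\}$ is dense in $\R$. Taking a sequence of pairs $(\nu,\eps)$, we conclude that for almost every $s$
$$\overline\chi(\om)\ge1-\gerg/2>0\qquad\text{on a residual set}.$$
One of the columns of $M_j(\om s)$ has upper exponent $\overline\chi(\om)$, and the Fourier transform of a non-zero $\psi_a$ has isolated zeros. So Lemma \ref{lem-twist}(ii) gives the first claim.

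Now let $m=2$; we may assume that $s_1/s_2$ is irrational. The vector $\vec b(\xi)=(1-e(-\xi_1),1-e(-\xi_2))^t$ satisfies, by telescoping,
\begin{equation}\label{trivial}
M(\xi)\vec b(\xi)=\vec b(A\xi).
\end{equation}
If $\wh\psi(\om)$ and $\vec b(\om s)$ are linearly independent, it follows that $\|M_j(\om s)\|\le C_\om(1+F_j(\om))$, and we conclude as before. Their determinant is an entire function of $\om$, so it suffices to show that it is not identically zero. If it were, then $F_j(\om)$ would be bounded for each $\om\ne0$, since $\vec b(\om s)\neq0$. Lemma \ref{lem-twist}(i) would give $\sigma_f([\om-r,\om+r])=o(r)$ at every $\om\ne0$. Then $\sigma_f$ would be concentrated at $0$, and $f$ would be constant. \qed

\section{Proof of Proposition \ref{prop-rays}}\label{sec-rays}

The proof has two parts. We first show that the linear projection of the attractor to $V$ has full entropy. We then use the non-linearity of $\Pi$ to pass to positive measure.

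\subsection{A variant of Hochman's argument}
On the line, the next lemma is a special case of Hochman's theorem \cite{Hoch}. Diagonal systems were treated by Rapaport \cite{Rap}, whose non-conformal partitions we use, and by Feng \cite{Feng}. We must allow complex eigenvalues, so we give a proof. It follows Hochman's scheme, with a decomposition into two-point laws as in \cite{Varju}.

Let $T$ be a linear map of a Euclidean space $V$ with all eigenvalues outside the unit circle. For a bounded random vector $Y$, let $\HH_j(Y)$ be the Shannon entropy of the coordinatewise integer part $\lfloor T^jY\rfloor$. For $i\le j$, let $\HH_{i,j}(Y)$ be the conditional entropy of $\lfloor T^jY\rfloor$ given $\lfloor T^iY\rfloor$. The following standard facts hold uniformly in $i,j$ and $Y$.
\begin{enumerate}
\item[(H1)] $\HH_{i,j}=\HH_j-\HH_i+O(1)$ and $\HH_{i,j}=O(1+j-i)$.
\item[(H2)] $\HH_j$ and $\HH_{i,j}$ are concave in the law of $Y$. They change by $O(1)$ if $Y$ is translated, or is moved by a random vector $Y'$ with $T^jY'=O(1)$. Hence adding an independent vector decreases them by at most $O(1)$.
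\item[(H3)] For independent $X,Y,Z$ we have $\HH_j(X+Y+Z)+\HH_j(X)\le\HH_j(X+Y)+\HH_j(X+Z)+O(1)$. This is the Kaimanovich--Vershik inequality \cite{KV}, applied to the integer parts.
\end{enumerate}

\begin{lemma}\label{lem-entropy}
Let $d_1,d_2,\dots$ be independent and uniform on a finite set $\Dk\subset V$ with $\#\Dk>|\det T|$, and let $X=\sum_{j\ge1}T^{-j}d_j$. Suppose that for each invariant subspace $W\ne V$ there is $c>0$ such that, for all $n$, the sums $k_w$ of distinct words $w\in\Dk^n$ are $c^n$-separated modulo $W$. Then $\HH_n(X)/n\to\log|\det T|$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim V$, the case $V=0$ being trivial. Write $X=X_i+T^{-i}X'$, where $X_i$ is the $i$-th partial sum and $X'$ is a copy of $X$ independent of $X_i$. By (H2), for $Z$ independent of $X$,
\begin{equation}\label{selfaff}
\HH_{i,i+n}(X+Z)\ge\HH_{0,n}(X+T^iZ)-O(1)\ge\HH_n(X)-O(1).
\end{equation}
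With $Z=0$, this shows that $\HH_n(X)$ is superadditive up to a constant. So $\HH_n(X)/n$ has a limit $\tau$, and $\tau\le\log|\det T|$ by counting cubes. For $Y$ independent of $X$, define the excess
$$\Ex_n(Y)=\max\{0,\HH_n(X+Y)-\HH_n(X)\}.$$
Below, $\uu$ denotes an independent variable that is uniform on $[0,1]$.

\smallskip\noindent\emph{Step 1: a law with large entropy and small excess.}
Let $N=C_1n$, with $C_1$ a large integer. By separation, $\HH_{n+N}(X_n)=n\log\#\Dk$ for large $n$. Since $\HH_n(X_n)=\HH_n(X)+O(1)$ and $\tau<\log\#\Dk$, there is $\delta>0$ such that, for large $n$,
$$\HH_{0,N}(T^nX_n)\ge3\delta N,\qquad\HH_{0,N}(T^nX_n+X')=\HH_{n,n+N}(X)=\tau N+o(N).$$
Let $Y$ be the fractional part of $T^nX_n$, conditioned on a value of the integer part. Averaged over this value, $\HH_N(Y)$ is at least $2\delta N$ and, by (H2), $\Ex_N(Y)$ is $o(N)$. Also $\HH_N(Y)=O(N)$ always. By Markov's inequality we can choose $Y=Y^{(N)}$, with values in the unit cube, such that
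\begin{equation}\label{step1}
\HH_N(Y)\ge\delta N,\qquad\Ex_N(Y)=o(N).
\end{equation}

\smallskip\noindent\emph{Step 2: scales at which $Y$ is spread out.}
By (H1),
$$\sum_{j<N}\HH_{j,j+l_0}(Y)\ge l_0\delta N-O(N+l_0^2),$$
and each term is $O(l_0)$. Take $l_0$ to be a large constant. Then $\HH_{j,j+l_0}(Y)\ge\delta l_0/2$ for all $j$ in a set $\mathcal J\subset[0,N)$ of size at least $cN$.

For $j\in\mathcal J$, let $y,y'$ be copies of $T^jY$ that have the same integer part and are conditionally independent given it. Then $\HH_{j,j+l_0}(Y)$ is the entropy of $\lfloor T^{l_0}y\rfloor$ given $y'$. This is at most $O(1)+O(l_0)\,\PP(|T^{l_0}(y-y')|>1)$. Hence $\PP(|y-y'|\ge c_1)\ge c_1$ for a constant $c_1>0$.

\smallskip\noindent\emph{Step 3: sums of copies of $Y$ contain segments.}
Fix $l\ge1$, and let $Z$ be the sum of $k$ independent copies of $Y$, where $k$ is large in terms of $l$. We claim that for $j\in\mathcal J$, one quarter of the law of $T^jZ$ is a mixture of laws of vectors
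\begin{equation}\label{segment}
{\rm const}+\uu\,T^lv+O(1),\qquad1\le|v|\le2,
\end{equation}
where the bound $O(1)$ does not depend on $l$.

Represent the $i$-th copy of $T^jY$ as $y_i+\epsilon_i(y_i'-y_i)$, with $(y_i,y_i')$ as in Step 2 and independent fair bits $\epsilon_i$. Let $k_1$ be given and $k$ large. By the pigeonhole principle, with probability at least $1/2$ some $k_1$ of the vectors $y'_i-y_i$ lie within $1/k_1$ of one vector $w$, where $c_1\le|w|=O(1)$. Condition on all the pairs and on the other bits. Then $T^jZ={\rm const}+bw+O(1)$, where $b$ is binomial with $k_1$ trials.

If $k_1$ is large in terms of $p$, one half of the binomial law is a mixture of uniform laws on $p$ consecutive integers. This gives components ${\rm const}+\uu\,pw+O(1)$. Choose $p$ so that $p|T^{-l}w|\ge1$ whenever $|w|\ge c_1$, and cut the segment into equal pieces. The claim follows.

\smallskip\noindent\emph{Step 4: a segment with small excess.}
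By (H3) and \eqref{step1}, $\HH_N(X+Z)=\tau N+o(N)$ for fixed $l$. So for $n\le l$, (H1) gives
$$\frac1N\sum_{i<N}\HH_{i,i+n}(X+Z)\le\tau n+O(1)$$
once $N$ is large in terms of $l$. Every term is at least $\HH_n(X)-O(1)$, by \eqref{selfaff}. If $i+l\in\mathcal J$, then \eqref{segment} and (H2) improve this lower bound by $\frac14\int\Ex_n(\uu v)\,d\lambda_i(v)$. Here $\lambda_i$ is a probability measure on $\{1\le|v|\le2\}$ that does not depend on $n$. Let $\lambda$ be the average of these measures. We obtain
$$\frac1n\int\Ex_n(\uu v)\,d\lambda(v)\le C\eps_n\quad(n\le l),\qquad\eps_n:=\Bigl|\tau-\frac{\HH_n(X)}n\Bigr|+\frac1n,$$
with $C$ independent of $l$.

Fix a sequence $n_i$ with $\sum\eps_{n_i}\le1$. For each $l$ there is $v_l$, $1\le|v_l|\le2$, with $\sum_{n_i\le l}\Ex_{n_i}(\uu v_l)/n_i\le C$. Let $v$ be a limit point of the $v_l$. By (H2), $\Ex_n(\uu v)\le\Ex_n(\uu v_l)+O(1)$ as soon as $|T^n(v-v_l)|\le1$. Hence $\sum_i\Ex_{n_i}(\uu v)/n_i<\infty$.

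\smallskip\noindent\emph{Step 5: passing to a quotient.}
Call a compactly supported law \emph{negligible} if its excess $\Ex_{n_i}$ is $o(n_i)$. This property is preserved by translations and finite mixtures, and by independent sums, in view of (H3). By concavity, it passes to any law dominated by a multiple of a negligible one. It is also preserved by $Y\mapsto T^{-1}Y$, because $X+T^{-1}Y=T^{-1}(d_1+X'+Y)$.

Call a subspace \emph{saturated} if the uniform law on one of its balls, and hence on all of them, is negligible. By the previous paragraph, sums of saturated subspaces and their images under $T^{-1}$ are saturated. So the largest saturated subspace $W$ is invariant, and $W\ne0$ by Step 4.

Let $Y$ be uniform on a ball of $W$, and let $\bar X$ be the image of $X$ in $V/W$. The vector $\lfloor T^n(X+Y)\rfloor$ determines $\lfloor T^n\bar X\rfloor$ up to $O(1)$ choices. Given $X$, each of its values has probability $O(|\det T|_W|^{-n})$. Therefore
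$$\HH_n(X+Y)\ge\HH_n(\bar X)+n\log|\det T|_W|-O(1).$$
Divide by $n=n_i$ and apply the induction hypothesis to $\bar X$. This gives $\tau\ge\log|\det T|$.
\end{proof}

\subsection{A random point of the attractor}
We return to Proposition \ref{prop-rays}. Put $\lambda=\theta^n$ and $J=\lambda^B=|\det T|_V|$. The components $k_w^-$ are bounded. So by freeness and (F2), the points $k_w^+$, $w\in\Dk^r$, are separated uniformly in $r$. In particular, each point of $K$ has boundedly many expansions.

Choose $N_0$ with $(\#\Dk)^{N_0-1}>J^{N_0}$ and $\lambda^{N_0}\ge2$. The set $\Dk_1=\{Tk_w:\ w\in\Dk^{N_0-1}\}$ is a free digit set for $T^{N_0}$, and it again satisfies the hypothesis of the proposition. We have $K=K_1+K_2$, where $K_1$ and $K_2$ are the attractors of $\Dk_1$ and $\Dk$ for $T^{N_0}$.

It suffices to prove the proposition with ``at least one'' in place of ``uncountably many''. Indeed, we can then apply it to $K_1$ and $\Lambda+z$, where $z\in K_2$ has independent uniform digits. By Fubini's theorem, almost every $y$ is reached for almost every digit sequence of $z$. Since expansions have finite multiplicity and $\Lambda$ is countable, this gives uncountably many points $x$.

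From now on we write $T,\lambda,J$ for their $N_0$-th powers. Fix $\eps>0$. By (F1), the invariant subspaces of $T|_V$ are sums of eigenspaces. So (F2) and freeness give the separation required in Lemma \ref{lem-entropy} for the projection of $\Dk_1$ to $V$. Hence for large $N$ there is a set $\mathcal W\subset\Dk_1^N$, with $\#\mathcal W\ge J^{(1-\eps)N}$, such that the vectors $k_w^V$, $w\in\mathcal W$, lie in distinct unit cubes of the integer grid.

Fix an interval $I_0$ with compact closure in $I$, a ball $V_0\subset V$, and two distinct digits $b',b''\in\Dk$. For large $L$, make the following independent uniform choices:
\begin{itemize}
\item a point $k\in\Lambda$ such that $(T^{-L}k)^\circ\in I_0$ and $\Pi(T^{-L}k)\in V_0$; there are $\asymp(\lambda J)^L$ such points;
\item words from $\mathcal W$, which are concatenated to give a sequence $d_1,d_2,\dots$;
\item digits $b_1,b_2,\ldots\in\{b',b''\}$.
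\end{itemize}
Put
$$x=T^{-L}\Bigl(k+\sum_{j\ge1}T^{-j}(d_j+b_j)^+\Bigr)\in T^{-L}(\Lambda+K).$$
For large $L$ we have $x^\circ\in I$, $x^\circ\asymp1$ and $x=O(1)$. For $i\ge L$, let $x_i$ be the same expression with the sum restricted to $j\le i-L$. Let $\pi_L$, $\mu_1$ and $\mu_2$ be the laws of $\Pi(x)$, $\sum T^{-j}d_j^V$ and $\sum T^{-j}b_j^V$ respectively. Since $\|T^j|_V\|=O(\lambda^{\beta j})$, the identity \eqref{radial} gives
\begin{equation}\label{linear}
T^j\Pi(x)=T^j\Pi(x_i)+\frac1{x_i^\circ}\,T^j(x-x_i)^V+O(\lambda^{\beta j-i}).
\end{equation}
Below, $L$ is large in terms of $N$. The constants $C$ may depend on $\eps$ and $N$, but not on $L$. The constants $c$ and those implied by $O(\cdot)$ depend on none of $\eps,N,L$.

\begin{lemma}\label{lem-flat}
Let $N$ be large in terms of $\eps$. Let $i\ge L$ and $0\le p\le i$. For every unit cube $\Qk\subset V$ and every interval $I'$ of length $\lambda^{-p}$,
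$$\PP\bigl(T^i\Pi(x)\in\Qk,\ x^\circ\in I'\bigr)\le C\,2^{-p}J^{-i+2\eps(i-L)} .$$
The same holds with $x_i$ in place of $x$. Also, $\mu_1(T^{-r}\Qk)\le CJ^{-(1-2\eps)r}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Let $j\ge L$, with $j-L$ a multiple of $N$ and $j+N\le i$. Condition on $k$, on all the $b$'s, and on $d_1,\dots,d_{j-L}$. The event $T^i\Pi(x)\in\Qk$ determines $T^{j+N}\Pi(x)$ up to $O(1)$. By \eqref{linear}, whose error term $\lambda^{\beta(j+N)-j}$ is at most $1$, it then determines $k_w^V$ up to $O(1)$, where $w$ is the next word. So $w$ has $O(1)$ possible values. Their total probability is at most $J^{-(1-2\eps)N}$ if $N$ is large. Repeating this, we get
\begin{equation}\label{cond}
\PP\bigl(T^i\Pi(x)\in\Qk\ \big|\ k\text{ and the first }j-L\text{ digits}\bigr)\le CJ^{-(1-2\eps)(i-j)} .
\end{equation}
This also holds, trivially, for $i-N<j\le i$. The same argument, without the error term, proves the bound for $\mu_1$.

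Suppose that $p\le L$. The event in the lemma confines $T^Lx$ to a bounded neighborhood of a segment of length $O(\lambda^{L-p})$. So there are $O(\lambda^{L-p})$ possible values of $k$, of total probability $O(\lambda^{-p}J^{-L})$. Now apply \eqref{cond} with $j=L$, and recall that $\lambda\ge2$.

Suppose that $p>L$; we may assume that $N$ divides $p-L$. The event determines $T^px$ up to $O(1)$. By the separation of $\Lambda$ and of the points $k_w^+$, it leaves $O(1)$ choices for $k$ and the first $p-L$ pairs $(d_j,b_j)$. Each choice has probability at most $C(\lambda J)^{-L}(2J^{1-\eps})^{-(p-L)}$. Now apply \eqref{cond} with $j=p$.

Finally, $T^i(\Pi(x)-\Pi(x_i))=O(1)$ and $x^\circ-x_i^\circ=O(\lambda^{-i})$, which gives the claim for $x_i$.
\end{proof}

The next lemma is the Erd\H os--Kahane argument \cite{Erd,Kahane}, applied to the dilates of one frequency.

\begin{lemma}\label{lem-EK}
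There is $c_0>0$, independent of $\eps$ and $N$, with the following property. Let $p\ge0$ and $\eta\in V$ with $|\eta|\ge\lambda^p$. Then the set of $\varrho$ in a fixed compact interval for which $|\wh\mu_2(\varrho\eta)|>e^{-c_0p}$ is covered by $O(2^{p/2})$ intervals of length $\lambda^{-p}$.
\end{lemma}

\begin{proof}
We may assume that $p$ is large. We have $|\wh\mu_2(\varrho\eta)|=\prod_{j\ge1}|\cos\pi\varrho a_j|$, where $a_j=|\langle\eta,T^{-j}v\rangle|$ and $v=(b'-b'')^V$. By (F1) and (F2), $v$ is a cyclic vector for $T^{-1}|_V$. So
$$\max_{0\le i<\dim V}a_{j+i}\asymp|(T|_V^t)^{-j}\eta| .$$
The right-hand side starts at size $\asymp|\eta|$ and tends to zero with bounded ratios. Hence, for a large constant $G$, we can select terms $a'_i\in[G^{2i},G^{2i+1}]$, $1\le i\le r$, of the sequence $(a_j)$, where $G^{2r}\asymp\lambda^p$.

Write $\varrho a_i'=K_i+\epsilon_i$ with $K_i\in\Z$ and $|\epsilon_i|\le1/2$. Then
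$$|K_{i+1}-K_ia'_{i+1}/a'_i|\le|\epsilon_{i+1}|+G^3|\epsilon_i| .$$
So, given $K_i$, there are $O(1)$ choices for $K_{i+1}$. There is only one if $|\epsilon_i|$ and $|\epsilon_{i+1}|$ are both less than $G^{-3}/4$. If the product exceeds $e^{-c_0p}$, this condition fails for only $O(c_0p)$ indices. For small $c_0$, Stirling's formula leaves $O(2^{p/2})$ sequences $(K_i)$. Finally, $K_r$ determines $\varrho$ up to $O(\lambda^{-p})$.
\end{proof}

\subsection{Conclusion of the proof}
We combine a factor of almost full dimension with a sparse factor that has Fourier decay, as in Shmerkin \cite{Shm}. The decay is available only after averaging over the dilations produced by the non-linearity of $\Pi$, an idea of Kaufman \cite{Kauf}. For other recent results on absolute continuity, which we do not use, see \cite{ARW,CFMZ}; the first of these also works with $L^1$ norms of Littlewood--Paley pieces.

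Let $\varphi$ be a smooth compactly supported probability density on $V$. Put $\varphi_j(y)=J^j\varphi(T^jy)$ and $\vartheta_j=\varphi_{j+1}-\varphi_j$. We claim that if $\eps$ is small enough, then
\begin{equation}\label{LP}
\|\pi_L*\vartheta_{L+t}\|_1\le Ce^{-ct},\qquad t\ge0 .
\end{equation}

Let $\delta=(1-\beta)/2$. Write $L+t=i+r$, where $i$ is the largest integer not exceeding $L+(1-\delta)t$ for which $N$ divides $i-L$. Then $\delta t\le r\le\delta t+N$. The vector $X'=T^i(x-x_i)^V$ is independent of $x_i$ and has law $\mu_1*\mu_2$. Put $\varrho=1/x_i^\circ$.

Apply \eqref{linear} with $j=L+t$. The error term is at most $C\lambda^{-\delta t}$. Since $\varphi$ is smooth, dropping it changes the norm in \eqref{LP} by at most $C\lambda^{-\delta t}$. After rescaling by $T^i$, it remains to bound $\sum_\Qk\|g_\Qk\|_1$, where
$$g_\Qk(y)=\EE\bigl[1_\Qk\cdot\vartheta_r(y-T^i\Pi(x_i)-\varrho X')\bigr].$$
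Here $\Qk$ runs over $O(J^i)$ unit cubes, and $1_\Qk$ is the indicator of the event $T^i\Pi(x_i)\in\Qk$. By Lemma \ref{lem-flat}, this event has probability at most $C\Theta$, where $\Theta=J^{-i+2\eps t}$. The support of $g_\Qk$ has bounded diameter, so $\|g_\Qk\|_1\le C\|\wh g_\Qk\|_2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\wh g_\Qk(\eta)|^2\le|\wh\vartheta_r(\eta)|^2\cdot\EE\bigl[1_\Qk|\wh\mu_1(\varrho\eta)|^2\bigr]\cdot\EE\bigl[1_\Qk|\wh\mu_2(\varrho\eta)|^2\bigr].
\end{equation}

Let $\beta'=\log|\theta_\kappa|>0$ and $p=\lfloor\beta'r/(\kappa+1)\rfloor$; note that $p\le i$. Since $\wh\vartheta_0(0)=0$, we have $|\wh\vartheta_r(\eta)|\le C\lambda^{-\beta'r}|\eta|$. So the integral of \eqref{CS} over $|\eta|<\lambda^p$ is at most $C\Theta^2\lambda^{-\beta'r}$.

For $|\eta|\ge\lambda^p$, Lemmas \ref{lem-flat} and \ref{lem-EK} bound the last factor in \eqref{CS} by $C\Theta(e^{-2c_0p}+2^{-p/2})$. For each $\varrho$, the convolution of $\vartheta_r$ with the $\varrho$-dilate of $\mu_1$ has $L^1$ norm at most $2$. By Lemma \ref{lem-flat}, its $L^\infty$ norm is at most $CJ^{2\eps r}$. So by Plancherel's theorem, the product of the first two factors in \eqref{CS} has integral at most $C\Theta J^{2\eps t}$. Altogether,
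$$\sum_\Qk\|g_\Qk\|_1\le CJ^i\,\Theta J^{\eps t}e^{-c't}=CJ^{3\eps t}e^{-c't},$$
where $c'>0$ does not depend on $\eps$ or $N$. Choosing $\eps$ small, we obtain \eqref{LP}.

Lemma \ref{lem-flat} also gives $\|\pi_L*\varphi_{L+t}\|_\infty\le CJ^{2\eps t}$. Since $\pi_L=\pi_L*\varphi_{L+t}+\sum_{j\ge L+t}\pi_L*\vartheta_j$, every Borel set $F\subset V$ satisfies
\begin{equation}\label{UI}
\pi_L(F)\le C\inf_{t\ge0}\bigl(J^{2\eps t}\,{\rm vol}(F)+e^{-ct}\bigr),
\end{equation}
uniformly in large $L$. On the other hand, $\Lambda$ is relatively dense, so $\liminf_L\pi_L(O)\ge c\,{\rm vol}(O)$ for every open $O\subset V_0$.

Suppose that a compact set $F$ of positive volume in the interior of $V_0$ consists of points $y$ for which no required $x$ exists. Then $\pi_L(F)=0$ for large $L$. For every open $O$ with $F\subset O\subset V_0$ we get
$$c\,{\rm vol}(F)\le\liminf_L\pi_L(O\setminus F).$$
This contradicts \eqref{UI} when ${\rm vol}(O\setminus F)$ is small. Since $V_0$ was arbitrary, Proposition \ref{prop-rays} is proved. \qed

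\section{Proof of Theorem \ref{th-sharp}(ii)}\label{sec-equal}

\subsection{Differentiable pressure}
By Lemma \ref{lem-pressure}, $P(q)\ge B-q\gam_*$, with equality at $q_*$ and strict inequality for $q<q_*$. So if $P$ is differentiable at $q_*$, then $P'(q_*)=-\gam_*$. The number $-\dd(\nu_q)$ is the slope of a supporting line of $P$ at $q$. Hence $\dd(\nu_q)\ge\gam_*$ for $q<q_*$, and $\dd(\nu_q)\to\gam_*$ as $q\uparrow q_*$. For these $q$ we also have $\hh(\nu_q)=P(q)+q\,\dd(\nu_q)>B$. The measures $\nu_q$ are ergodic, so $\gerg=\gam_*$.

\subsection{Two letters}
Let $m=2$. Then $A$ is expanding and $B=\beta<1$. Put $Q=\det M$ and $Q_n=\det M_n$. For an ergodic $\nu\ne\delta_0$, the vector $\vec b$ in \eqref{trivial} spans an invariant line almost everywhere, and its Lyapunov exponent is $0$ by recurrence. The two exponents add up to $\int\log|Q|\,d\nu$, so
\begin{equation}\label{chiQ}
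\chi(\nu)=\max\Bigl\{0,\int\log|Q|\,d\nu\Bigr\}.
\end{equation}

We construct ergodic measures as follows. Write $g_{n,d}(y)=A^{-n}(y+d)$. Suppose that a closed ball $U$ embeds in $\T^2$ and that $g_{n,d}(U)\subset U$ for all $d$ in a finite set $\Dk\subset\Z^2$. The orbit of a point of the attractor then determines its digits. So $A^n$ acts on the image of the attractor in $\T^2$ as the full shift on $\Dk$. Averaging the uniform Bernoulli measure over $A^j$, $0\le j<n$, gives an ergodic measure of entropy $\frac1n\log\#\Dk$. We call it the \emph{measure of $\Dk$}.

Let $\Sigma$ be the closure of the set of $(x,y)\in\R^2$ such that $x\le\hh(\nu)$ and $y\le\chi(\nu)$ for some ergodic $\nu$ with $\hh(\nu)>0$ and $\chi(\nu)>0$.

\begin{lemma}\label{lem-corner}
The point $(0,1)$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
For $\xi\in\R^2$ let
$$\Phi_L(\xi)=\theta^{-L}M_L(A^{-L}\xi)=\theta^{-1}M(A^{-1}\xi)\cdots\theta^{-1}M(A^{-L}\xi).$$
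The $j$-th factor has norm at most $1$ and equals $\theta^{-1}A+O(|\theta_2|^{-j})$ on compact sets. The powers of $\theta^{-1}A$ converge to a matrix of rank one. So $\Phi_L$ converges locally uniformly to a matrix function $\Phi$ of rank at most one.

The function $\tr\Phi_L$ is the Fourier transform of a positive measure of mass $\theta^{-L}\tr A^L\to1$. This measure is carried by the points $\Sf^{-L}\ell(w)$, where $w$ is a prefix of some $\zeta^L(b)$. Each such point is a sum $\sum_{j\le L}\Sf^{-j}O(1)$, so they all lie in one compact set $Z$. For $j\le L$, they lie in $O(\theta^j)$ translates of $\Sf^{-j}Z$, which are indexed by the prefixes of the words $\zeta^j(b)$ and do not depend on $L$. These translates have total area $O(|\theta_2|^{-j})$. So $\tr\Phi$ is the Fourier transform of a singular probability measure. Its projection to $\T^2$ is not Haar measure, and therefore $\tau:=\tr\Phi(k)\ne0$ for some $k\in\Z^2\setminus\{0\}$.

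The eigenvalues of $\Phi(k)$ are $\tau$ and $0$. Matrices close to $\Phi(k)$ preserve a cone around the leading eigenvector, so a product of $r$ of them has norm at least $c(|\tau|/2)^r$. For large $L$, consider the digit set $\{A^Lk+k,\ A^{L+1}k+k\}$ for $A^{2L+1}$. Its maps preserve a small ball around $0$. The points of its attractor have the form
$$\xi=A^{-L_1}\bigl(k+A^{-L_2}(k+\cdots)\bigr),\qquad L_i\in\{L,L+1\}.$$
For $n=L_1+\dots+L_r$, the matrix $\theta^{-n}M_n(\xi)$ is a product of $r$ matrices close to $\Phi(k)$. So the measure of this digit set has positive entropy and exponent $\chi\ge1-O(1/L)$.
\end{proof}

\begin{lemma}\label{lem-zeros}
A non-atomic probability measure on $\T^2$ that is invariant under a power of $A$ gives zero mass to the zero set of every non-zero trigonometric polynomial.
\end{lemma}

\begin{proof}
Otherwise the zero set $Z$ of an irreducible Laurent polynomial $p$ has positive mass. By recurrence, $Z\cap A^{-n}Z$ has positive mass for some $n\ge1$, and so it is infinite. By B\'ezout's theorem, $p$ divides $p\circ A^n$. Hence the Newton polygon of $p$, which is not a point, is a Minkowski summand of its own image under $\Sf^n$. It follows that $\Sf^n$ permutes the finitely many directions of its edges. Then a power of $\Sf$ has a rational eigenvalue, which contradicts irreducibility and (F1).
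\end{proof}

\begin{lemma}\label{lem-convex}
The set $\Sigma$ is convex.
\end{lemma}

\begin{proof}
Take two ergodic measures with positive entropies $\hh_1,\hh_2$ and positive exponents $\chi_1,\chi_2$. Apply Lemma \ref{lem-horse} to each of them, with small $\eps$ and with the scalar cocycle $Q$. By \eqref{chiQ}, the exponents of $Q$ are also $\chi_1$ and $\chi_2$. We obtain balls $U_i$ and families $\mathcal G_i=\{g_{n_i,d}:\ d\in\Dk_i\}$ of maps of $U_i$ into itself.

We first connect the two systems. Since $A$ is expanding, there is a map $g_{L,k}$ sending $U_2$ into $U_1$. The product of the functions $Q_L\circ g_{L,k'}$ over $k'\in\Z^2/A^L\Z^2$ is a non-zero trigonometric polynomial. By Lemma \ref{lem-zeros}, applied to the Bernoulli measure, $Q_L\circ g_{L,k}$ is non-zero at some point of the attractor of $\Dk_2$. Compose $g_{L,k}$ with sufficiently many maps from the coding of this point. Using Lemma \ref{lem-horse}(ii), we obtain a map $g_{12}=g_{n,d}$ such that $g_{12}(U_2)\subset U_1$ and $Q_n$ does not vanish on $g_{12}(U_2)$. We construct $g_{21}$ in the same way.

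Now consider the maps
$$g'\circ g_{12}\circ g''\circ g_{21}:\ U_1\to U_1,$$
where $g'$ is a composition of $r_1$ maps from $\mathcal G_1$ and $g''$ is a composition of $r_2$ maps from $\mathcal G_2$. They have the form $g_{N,d}$ with a common $N=r_1n_1+r_2n_2+O(1)$. They are distinct, since each $U_i$ embeds in $\T^2$. On their images,
$$\log|Q_N|\ge r_1n_1(\chi_1-\eps)+r_2n_2(\chi_2-\eps)-O(1).$$
Let $N\to\infty$ with $r_1n_1/N\to t\in[0,1]$. The measure of the resulting digit set has entropy at least $t\hh_1+(1-t)\hh_2-\eps-o(1)$. By \eqref{chiQ}, its exponent is at least $t\chi_1+(1-t)\chi_2-\eps-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}(ii) for $m=2$]
A measure attaining $\gam_*$ has entropy exactly $B$ and attains $P(q_*)=B-q_*\gam_*$. So almost all of its ergodic components lie on the line $\hh-q_*\dd=P(q_*)$. Choose one with entropy at least $B$ and one with entropy at most $B$. The point $(B,1-\gam_*/2)$ is a convex combination of their pairs $(\hh,\chi)$.

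Both components have $\dd\le\hh/q_*<2$, so $\chi>0$. Hence both pairs belong to $\Sigma$: by definition if the entropy is positive, and by Lemma \ref{lem-corner} if it is zero. The pair of the measure $\nu_1$ from Lemma \ref{lem-pressure} also belongs to $\Sigma$, and $\hh(\nu_1)>B$. By Lemma \ref{lem-convex}, $\Sigma$ contains points $(x,y)$ with $x>B$ and $y$ arbitrarily close to $1-\gam_*/2$. Therefore $\gerg\le\gam_*$, and the theorem is proved.
\end{proof}

\end{document}
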